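\documentclass[twoside,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\dt{\partial_t}
\def\dn{\partial_n}
\def\iO{\int_\Omega}
\def\iG{\int_\Gamma}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cZ{\mathcal Z}
\def\cP{\mathcal P}
\def\Ob{\overline\Omega}
\def\eps{\varepsilon}
\def\nH#1{\|#1\|_{\cH}}
\def\nX#1{\|#1\|_X}
\def\step#1{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{Global exact controllability\\ for the Cahn--Hilliard equation\\ with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
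The viscous and the pure Cahn--Hilliard equations, with regular or logarithmic potentials, are controlled through the source term of a dynamic boundary condition, while no mass crosses the boundary. It is proved that, in every smooth bounded domain of dimension two or three, all initial states of a given mass can be steered exactly to the homogeneous mixture within one and the same time. Further attainable targets are described. For the viscous equation with a logarithmic potential, the control time cannot be arbitrarily small.

\medskip\noindent{\bf Key words:} Cahn--Hilliard equation, dynamic boundary conditions, singular potentials, boundary control, exact controllability.
\end{abstract}

\section{Introduction}

Phase separation of a binary mixture in a container $\Omega$ is described by the Cahn--Hilliard system
\begin{equation}\label{ch}
\dt y-\Delta w=0\quad\hbox{and}\quad w=\tau\dt y-\Delta y+f'(y)\quad\hbox{in }Q:=\Omega\times(0,T)
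\end{equation}
for the order parameter $y$ and the chemical potential $w$. It is called viscous if $\tau>0$ and pure if $\tau=0$. The usual choices of the potential $f$ are
\begin{align}
f_{reg}(r)&=\tfrac14(r^2-1)^2,\quad r\in\R,\label{reg}\\
f_{log}(r)&=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_1r^2,\quad r\in(-1,1),\label{log}
\end{align}
with $c_1>1$. An impermeable wall $\Gamma=\partial\Omega$ that interacts with the mixture is modeled by
\begin{equation}\label{bc}
\dn w=0\quad\hbox{and}\quad \dt y_\Gamma+\dn y-\Delta_\Gamma y_\Gamma+f_\Gamma'(y_\Gamma)=u_\Gamma\quad\hbox{on }\Sigma:=\Gamma\times(0,T).
\end{equation}
Here $y_\Gamma$ is the trace of $y$, $\Delta_\Gamma$ is the Laplace--Beltrami operator, $f_\Gamma$ is a surface potential, and $u_\Gamma$ is the control. Finally, one prescribes
\begin{equation}\label{ic}
y(0)=y_0\quad\hbox{in }\Omega .
\end{equation}
Whatever the control, the mean value $m$ of $y$ is conserved.

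Colli, Gilardi and Sprekels studied the well-posedness of this problem in \cite{CGS1}. In \cite{CGS2} they proposed to choose $u_\Gamma$ so as to bring $y$ close to a desired state, and for $\tau>0$ they obtained optimal controls and first-order conditions for a tracking-type functional. Second-order conditions, the double obstacle potential and the pure equation were then treated in \cite{CFGS2}, \cite{CFGS1} and \cite{CGS3}. These results characterize the best control, but do not tell how much it can achieve. In particular, they leave open whether a mixture that has separated can be made homogeneous again from the wall.

The controllability results for \eqref{ch} that we know of rely on distributed sources. Guzm\'an \cite{Guz} proved local exact controllability to trajectories in one dimension. Hern\'andez-Santamar\'ia, Majumdar and de Teresa \cite{HMT} proved global null controllability in any time for \eqref{reg} on the torus; their control changes the mass and, during one stage, acts on the whole domain. Stabilization of related phase field systems by interior feedback and, after linearization, by boundary feedback is studied in \cite{BCGM} and \cite{CGM}. For fourth-order equations in several dimensions, the Carleman estimate of \cite{GK} leads to null controllability with two boundary controls. Cylindrical domains are treated in \cite{HM}, where the reduction of the number of boundary controls in general smooth domains is mentioned as an open question.

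We show here that the single control in \eqref{bc} suffices to undo phase separation completely. \emph{For every smooth domain, every $\tau\ge0$ and every mean value $m$, there is a time $T$ in which all initial states can be driven exactly to $y\equiv m$.} The initial state need not be close to $m$, the target may be unstable, and both \eqref{reg} and \eqref{log} are allowed.

The overall plan goes back to Coron and Tr\'elat \cite{CT} and was developed for bistable second-order equations in \cite{PTZ,RZ}: one lets the system relax to a convenient steady state, and then follows a path of steady states by local controllability. Two obstacles arise for \eqref{ch}. First, the evolution has no comparison principle, and the path must have constant mass. Second, \emph{the linearized system need not be controllable}. The control sees only three of the four Cauchy data of the adjoint equation, so that some eigenfunctions may be hidden from it. In suitable balls, the linearization at $y\equiv m$ is not even stabilizable (Remark~\ref{ball}).

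Our main observation is that a hidden eigenfunction forces the steady state to have an extra derivative on part of the boundary. Hence steady states with a slightly rough trace are always locally controllable, and a whole family of steady states can be made controllable by one perturbation. This is similar in spirit to the regularity results for non-scattering inhomogeneities in \cite{CV}. At the constant target, which cannot be perturbed, all hidden modes turn out to be unstable. We use this instability to reach the target, by a degree argument of the kind used for covering relations \cite{ZG}. In the linear theory we adapt the resolvent approach of \cite{BZ,DM}, Russell's passage from waves to diffusion \cite{Rus}, and the iteration of \cite{LR}.

Section~\ref{STAT} contains the assumptions and the results. Sections~\ref{LIN} and~\ref{LOC} deal with the linearized problem and with local controllability, and Section~\ref{HID} with hidden modes. A globally attracting state is constructed in Section~\ref{ATT}, and the global results are proved in Section~\ref{GLOB}.

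\section{Statement of the problem and results}\label{STAT}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected open set of class $C^\infty$, and let $\tau\ge0$. Throughout the paper we assume that, for some $\kappa,C_0>0$ and $p_0>2$,
\begin{gather}
-\infty\le r_-<0<r_+\le+\infty,\quad I:=(r_-,r_+),\quad f\in C^\infty(I),\quad f_\Gamma\in C^2(I),\label{h1}\\
f''\ge-\kappa,\quad f_\Gamma''\ge-\kappa,\quad \lim_{r\to r_\pm}f'(r)=\pm\infty,\label{h2}\\
rf'(r)\ge C_0^{-1}|r|^{p_0}-C_0\quad\hbox{for every }r\in I,\label{h3}\\
f'''\hbox{ does not vanish identically on any open subinterval of }I.\label{h4}
\end{gather}
Both \eqref{reg} and \eqref{log} qualify, and \eqref{h3} is automatic if $I$ is bounded. No domination condition between $f$ and $f_\Gamma$ is required.

We set $H:=L^2(\Omega)$, with norm $\|\cdot\|$, and $V:=H^1(\Omega)$. The mean value of $v\in V^*$ is $v^\Omega:=|\Omega|^{-1}\langle v,1\rangle$. We fix $m\in I$ and call $y_0$ \emph{admissible} if, as in \cite{CGS2},
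\[
y_0\in H^2(\Omega),\quad y_0|_\Gamma\in H^2(\Gamma),\quad y_0(\Ob)\subset I,\quad y_0^\Omega=m .
\]
For $u_\Gamma\in L^2(\Sigma)$, solutions to the state system \eqref{ch}, \eqref{bc}, \eqref{ic} are understood in the class
\begin{gather}
y\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)),\quad \tau\dt y,\ f'(y)\in L^2(Q),\label{regy}\\
y_\Gamma\in H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^2(\Gamma)),\quad f_\Gamma'(y_\Gamma)\in L^2(\Sigma),\quad w\in L^2(0,T;V).\nonumber
\end{gather}
Writing $f'(y)$ presupposes that $y\in I$ almost everywhere. The conditions $\dt y=\Delta w$ and $\dn w=0$ are meant in the variational sense, the others almost everywhere. There is at most one solution, as we recall below.

Put $\alpha:=1/2$. A \emph{steady state} is a function $z\in C^{3,\alpha}(\Ob)$ with values in $I$ such that $-\Delta z+f'(z)$ is constant. It is kept at rest by the control $\dn z-\Delta_\Gamma z+f'_\Gamma(z)$. The set of steady states with mean value $m$ is denoted by $\cS_m$ and carries the distance of $H^3(\Omega)$. We call $z\in\cS_m$ \emph{attainable} if there is $T>0$ such that every admissible $y_0$ can be steered to $y(T)=z$ by some $u_\Gamma\in L^2(\Sigma)$. The same is then true for all larger times. Our main result says that the constant $m$ is attainable.

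\begin{theorem}\label{main}
For every $m\in I$ there exists $T_*>0$, depending only on $\Omega$, $\tau$, $f$ and $m$, with the following property. For every $T\ge T_*$ and every admissible $y_0$, there is a control $u_\Gamma\in L^2(\Sigma)$ for which the state system has a solution satisfying
\[
y(T)=m\quad\hbox{in }\Omega\qquad\hbox{and}\qquad y_\Gamma(T)=m\quad\hbox{on }\Gamma .
\]
\end{theorem}

The other statements need some notation. For $v\in V^*$ with $v^\Omega=0$, let $\cN v\in V$ be the solution with zero mean value of the homogeneous Neumann problem for $-\Delta$ with datum $v$. We set $\cM:=\tau+\cN$. A \emph{hidden mode} of a steady state $z$, with \emph{hidden eigenvalue} $\sigma\in\R$, is a nonzero $q\in H^2(\Omega)$ such that
\begin{equation}\label{hidden}
q^\Omega=0,\qquad -\Delta q+f''(z)q-\sigma\cM q\ \hbox{ is constant},\qquad q=\dn q=0\ \hbox{ on }\Gamma .
\end{equation}
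We call $z$ \emph{observable} if it has no hidden mode. A function in $C^{3,\alpha}(\Gamma)$ is \emph{rough} if it is of class $C^4$ on no nonempty open subset of $\Gamma$. Rough functions form a residual, hence dense, subset of $C^{3,\alpha}(\Gamma)$. Indeed, the functions whose third derivatives obey a given Lipschitz bound on a given coordinate patch form a closed set without interior points.

\begin{theorem}\label{local}
{\rm(i)} Every steady state with a rough trace is observable.

{\rm(ii)} Let $z\in\cS_m$ be observable and $T>0$. Then every admissible $y_0$ that is close enough to $z$ in $H^3(\Omega)$ can be steered to $y(T)=z$ by a control in $L^2(\Sigma)$.
\end{theorem}

\begin{theorem}\label{targets}
{\rm(i)} Every rough $g\in C^{3,\alpha}(\Gamma)$ with values in $I$ is the trace of an attainable steady state.

{\rm(ii)} Let $(z_s)_{0\le s\le1}\subset\cS_m$ be a continuous path in $C^{4,\alpha}(\Ob)$ with $z_0=m$, along which $0$ is never a hidden eigenvalue. Then $z_1$ is a limit in $C^{3,\alpha}(\Ob)$ of attainable steady states. If $z_1$ has no positive hidden eigenvalue, it is itself attainable.
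\end{theorem}

In general, the time in Theorem~\ref{main} cannot be arbitrarily small.

\begin{theorem}\label{wait}
Let $\tau>0$ and let $I$ be bounded. For every admissible $y_0$ and every $\eps>0$ there is $t_0>0$ such that all solutions, regardless of the control, satisfy $\|y(t)-y_0\|\le\eps$ for $t\le t_0$.
\end{theorem}

\begin{remark}
As in \cite{CGS2}, the control acts on all of $\Gamma$. In contrast to that paper, it is not confined to a prescribed box. We do not know whether every element of $\cS_m$ is a limit of attainable states.
\end{remark}

We now reformulate the problem and collect some tools. Let $\cH$ be the space of elements with zero mean value of $H$ if $\tau>0$, and of $V^*$ if $\tau=0$, with the scalar product
\[
(v,\phi)_\cH:=\tau\iO v\phi+\iO\nabla\cN v\cdot\nabla\cN\phi .
\]
This equals $\iO\phi\,\cM v$ if $\phi\in \cH\cap H$. The operators $\cM:\cH\to H$ and $J:V\to\cH$, where $JF:=\cM^{-1}(F-F^\Omega)$, are bounded. The space $V_0:=\{v\in H^1_0(\Omega):v^\Omega=0\}$ is densely and compactly embedded in $\cH$, and
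\begin{equation}\label{interp}
\|v\|^2\le\|\nabla v\|\,\nH v\quad\hbox{for }v\in V\hbox{ with }v^\Omega=0 .
\end{equation}
The conditions $\dt y=\Delta w$ and $\dn w=0$ mean that $y^\Omega$ is constant and that $w=\mu(t)-\cN\dt y$ for some $\mu\in L^2(0,T)$. Thus \eqref{ch} becomes
\begin{equation}\label{red}
\cM\dt y-\Delta y+f'(y)=\mu(t),\qquad y^\Omega=m .
\end{equation}
The difference $y$ of two solutions with the same data satisfies
\[
\frac12\frac d{dt}\Bigl(\nH y^2+\|y_\Gamma\|^2_{L^2(\Gamma)}\Bigr)+\|\nabla y\|^2\le\kappa\|y\|^2+\kappa\|y_\Gamma\|_{L^2(\Gamma)}^2,
\]
so that uniqueness follows from \eqref{interp} and the Gronwall lemma.

By a \emph{trajectory} we mean a function $y$ satisfying \eqref{regy} and \eqref{red} whose trace belongs to $H^1(0,T;H^2(\Gamma))$ and takes values in a compact subset of $I$. Every trajectory solves the state system if we \emph{define} $u_\Gamma\in L^2(\Sigma)$ by \eqref{bc}. It is therefore enough to construct trajectories. They can be concatenated, and we write $y_1\leadsto y_2$ if some trajectory leads from $y_1$ to $y_2$.

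We shall use two standard facts. The first is a unique continuation property:
\begin{equation}\label{ucp}
\hbox{if $v\in H^2_0(\Omega;\R^j)$ and $|\Delta v|\le C|v|$ a.e.\ in $\Omega$, then $v=0$.}
\end{equation}
Indeed, with $u=e^{sx_1}v$, the two terms in $e^{sx_1}\Delta v=(\Delta+s^2)u-2s\partial_1u$ are orthogonal. Hence $2s\|\partial_1u\|\le C\|u\|$, and the Poincar\'e inequality gives $u=0$ for large $s$. The second is the \emph{continuation principle} \cite{LS,Bro}: if $Y$ is a Banach space and $\mathcal T:[s_0,s_1]\times Y\to Y$ is continuous with relatively compact range, then $\{(s,v):\mathcal T(s,v)=v\}$ contains a compact connected set that meets both $\{s=s_0\}$ and $\{s=s_1\}$.

The letter $c$ denotes positive constants that may vary from one occurrence to the next. They may depend on $\Omega$, $\tau$, $f$, $m$ and the reference steady state. Other dependences are pointed out where they occur.

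\section{The linearized problem}\label{LIN}

In this section and the next, we fix $z\in\cS_m$ and put $\lambda:=f''(z)$. By \eqref{interp}, the form $\iO(\nabla v\cdot\nabla\phi+\lambda v\phi)$ on $V_0$ defines a self-adjoint operator $A$ in $\cH$, which is bounded from below and has compact resolvent. The equation $Av=h$ means that $v\in V_0$ and that $-\Delta v+\lambda v-\cM h$ is constant. Elliptic regularity gives
\[
D(A)=V_0\cap H^2(\Omega)\ \hbox{ if }\tau>0,\qquad D(A)=V_0\cap H^3(\Omega)\ \hbox{ if }\tau=0,\qquad D(A^2)\subset H^4(\Omega).
\]
We choose $\omega\ge0$ with $A_1:=A+\omega\ge1$ and set $X:=D(A_1^{7/8})$ and $\nX v:=\nH{A_1^{7/8}v}$. This is the interpolation space of order $3/4$ between $V_0$ and $D(A)$. Hence it does not depend on $z$, up to equivalence of norms, and
\[
V_0\cap H^3(\Omega)\subset X\subset H^{7/4}(\Omega)\subset C^0(\Ob).
\]
The hidden modes are the eigenfunctions of $A$ with vanishing normal derivative. We denote their span by $U$.

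\begin{lemma}\label{hautus}
The space $U$ has finite dimension. Moreover, for every $s\ge0$ and every $v\in V_0\cap H^3(\Omega)$ orthogonal to $U$ in $\cH$,
\begin{equation}\label{res}
\nH v\le\frac c{1+s}\,\nH{(A_1-s^2)v}+c(1+s)\|\dn v\|_{H^{3/2}(\Gamma)} .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for all large $\sigma$,
\begin{equation}\label{res0}
\sqrt\sigma\,\nH v\le c\,\nH{(A-\sigma)v}\quad\hbox{if $v\in D(A)$ and $\dn v=0$.}
\end{equation}
Put $h:=(A-\sigma)v$, and let $B=\cN^{-1}$ be the Neumann realization of $-\Delta$ on the functions in $H$ with zero mean value. Then $v\in D(B)$ and
\[
(B-\sigma\tau-\sigma\cN)v=F:=\cM h-\lambda v+(\lambda v)^\Omega .
\]
Define $k\ge l>0$ by $k^2-l^2=\sigma\tau$ and $k^2l^2=\sigma$, and set $\psi:=v-k^2\cN v$. The equation reads $(B+l^2)\psi=F$. Therefore $l^2\|\psi\|\le\|F\|$ and $\|\Delta v+k^2v\|=\|B\psi\|\le\|F\|$. Since $v\in H^2_0(\Omega)$, we have the Rellich identity
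\[
\|\nabla v\|^2+k^2\|v\|^2=-\iO(\Delta v+k^2v)\bigl(2x\cdot\nabla v+(d-1)v\bigr).
\]
It yields $k\|v\|\le c\|F\|\le c\nH h+c\|v\|$. As $k\ge\sigma^{1/4}$, we obtain $k\|v\|+\|F\|\le c\nH h$ for large $\sigma$. If $\tau>0$, then $k^2\ge\sigma\tau$ and \eqref{res0} follows. If $\tau=0$, then $k=l=\sigma^{1/4}$ and
\[
\sigma\nH v^2=k^2\iO v(v-\psi)\le k^2\|v\|^2+\|v\|\,\|F\|\le c\nH h^2 .
\]
So \eqref{res0} holds in both cases. In particular, the hidden eigenvalues are bounded, and $\dim U<\infty$.

Given $v\in V_0\cap H^3(\Omega)$, the trace theorem provides $v_1\in V_0\cap H^3(\Omega)$ with $\dn v_1=\dn v$ and $\|v_1\|_{H^3(\Omega)}\le c\|\dn v\|_{H^{3/2}(\Gamma)}$; the mean value is corrected by a function with compact support. Applying \eqref{res0} to $v-v_1$ with $\sigma=s^2-\omega$, we get \eqref{res} for large $s$.

If \eqref{res} failed on a bounded range of $s$, there would be $s_j\to s$ and $v_j\perp U$ with $\nH{v_j}=1$, $(A_1-s_j^2)v_j\to0$ and $\dn v_j\to0$. A subsequence would converge weakly in $D(A)$ and strongly in $\cH$ to a hidden mode orthogonal to $U$, which is absurd.
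\end{proof}

Let $\Pi$ be the orthogonal projection of $\cH$ onto $U$. It commutes with $A$ and is orthogonal in $X$ as well. For $\rho\ge2$, let $W_\rho$ be the span of the eigenfunctions of $A_1$ that are orthogonal to $U$ and have eigenvalue at most $\rho^2$. Since $D(A^2)\subset H^4(\Omega)$,
\begin{equation}\label{bern}
\|\dn v\|_{H^2(\Gamma)}\le c\rho^4\nH v\quad\hbox{for }v\in W_\rho .
\end{equation}

\begin{lemma}\label{obs}
There is $L\ge1$ such that, for all $\rho\ge2$ and $v\in W_\rho$,
\[
\nH v^2\le e^{c\rho}\int_{\rho^{-2}}^{L/\rho}\|\dn e^{-tA}v\|_{L^2(\Gamma)}^2\,dt .
\]
\end{lemma}

\begin{proof}
Let $\theta_1:=\arccos(1/e)\in(1,\pi/2)$. We parametrize the eigenvalues $\sigma\in[1,\rho^2]$ of $A_1$ and the numbers $s\in[0,\rho]$ by $\phi,\theta\in[0,\theta_1]$, through $\cos\phi=e^{-\sigma/\rho^2}$ and $\cos\theta=e^{-s^2/\rho^2}$. Then $s\ge\rho\theta/\sqrt2$ and $|\sigma-s^2|\le c\rho^2|\phi^2-\theta^2|$, whence
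\begin{equation}\label{angle}
\frac{|\sigma-s^2|}{1+s}\le c\bigl(\rho|\phi-\theta|+\rho^2|\phi-\theta|^2\bigr).
\end{equation}
For an integer $n\ge2$, the Jackson kernel $\Psi(\phi):=\bigl(\sin(n\phi/2)/(n\sin(\phi/2))\bigr)^4$ is an even trigonometric polynomial of degree less than $2n$. It satisfies $0\le\Psi(\phi)\le\min\{1,c(n|\phi|)^{-4}\}$ for $|\phi|\le\pi$, and $\Psi(\phi)\ge1/2$ for $|\phi|\le1/n$. Thus
\[
\Psi(\phi-\theta)+\Psi(\phi+\theta)=P_\theta(\cos\phi)
\]
with a polynomial $P_\theta$ of degree less than $2n$ that is bounded by $2$ on $[-1,1]$. Expanding it in Chebyshev polynomials, we see that its coefficients are bounded by $e^{cn}$. For $\phi,\theta\in[0,\theta_1]$ we have $|\phi-\theta|\le\phi+\theta<\pi$, and so
\[
\int_0^{\theta_1}P_\theta(\cos\phi)^2d\theta\ge\frac1{4n},\qquad
\int_0^{\theta_1}|\phi-\theta|^{2j}P_\theta(\cos\phi)^2d\theta\le\frac c{n^{2j+1}}\quad(j=1,2).
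\]
We apply \eqref{res} to $P_\theta(e^{-A_1/\rho^2})v$, square, and integrate with respect to $\theta$. By expanding $v$ in eigenfunctions and using \eqref{angle}, we find
\[
\nH v^2\le c\Bigl(\frac{\rho^2}{n^2}+\frac{\rho^4}{n^4}\Bigr)\nH v^2+\rho^2e^{cn}\sum_{j=0}^{2n}\|\dn e^{-jA_1/\rho^2}v\|^2_{H^{3/2}(\Gamma)} .
\]
The first term on the right is absorbed if $n$ is the integer part of a fixed large multiple of $\rho$. Next, we replace $v$ by $e^{-tA_1}v$ and integrate over $t\in[\rho^{-2},2\rho^{-2}]$, where $\nH v\le e^2\nH{e^{-tA_1}v}$. This gives
\[
\nH v^2\le e^{c\rho}\int_{\rho^{-2}}^{(2n+2)\rho^{-2}}\|\dn e^{-tA_1}v\|^2_{H^{3/2}(\Gamma)}\,dt .
\]
We interpolate $H^{3/2}(\Gamma)$ between $L^2(\Gamma)$ and $H^2(\Gamma)$, and absorb the latter norm by \eqref{bern} and the Young inequality. Since $e^{-tA}=e^{\omega t}e^{-tA_1}$, the assertion follows.
\end{proof}

For a function $g$ on $\Gamma$, let $Eg$ be the function with trace $g$, zero mean value and constant Laplacian. It is the harmonic extension of $g$ plus a multiple of the solution to $-\Delta v=1$, $v|_\Gamma=0$. Hence $E:H^{j-1/2}(\Gamma)\to H^j(\Omega)$ is bounded for $j=2,3$. We write $|g|_1$ for the norm in $C^1([0,T];H^2(\Gamma))$. For $y=z+Eg+\xi$, the linearization of \eqref{red} is
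\begin{equation}\label{lin}
\xi'+A\xi=-Eg'-J(\lambda Eg),\qquad\xi(0)=\xi_0 .
\end{equation}
Set $\cZ:=C^0([0,T];X)\cap H^1(0,T;\cH)\cap L^2(0,T;D(A))$. By the spectral theorem, the solution to $\xi'+A\xi=h$, $\xi(0)=\xi_0$, satisfies
\begin{equation}\label{linest}
\|\xi\|_\cZ\le c\bigl(\nX{\xi_0}+\|h\|_{L^\infty(0,T;\cH)}\bigr)\quad\hbox{uniformly in }T\le1 .
\end{equation}
Green's formula gives $\iO\lambda\,(Eg)\,v=(Eg,Av)_\cH+\iG g\,\dn v$ for $v\in D(A)$. Hence, if $g(0)=g(T)=0$, the solution to \eqref{lin} obeys
\begin{equation}\label{dual}
(\xi(T),v)_\cH=(\xi_0,e^{-TA}v)_\cH-\int_0^T\!\!\iG g(t)\,\dn e^{-(T-t)A}v\,dt\quad\hbox{for }v\in D(A).
\end{equation}
In particular, $\Pi\xi(T)=e^{-TA}\Pi\xi_0$ for every such $g$.

\begin{lemma}\label{lincontrol}
There are $K,L_1\ge1$ with the following property. For all large $\rho$, with $T_\rho:=L_1/\rho$, there is a linear map $X\ni\xi_0\mapsto g\in C^1_c((0,T_\rho);H^2(\Gamma))$ such that the solution to \eqref{lin} satisfies
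\[
|g|_1\le e^{K\rho/2}\nX{\xi_0}\quad\hbox{and}\quad\nX{\xi(T_\rho)-e^{-T_\rho A}\Pi\xi_0}\le e^{-2K\rho}\nX{\xi_0}.
\]
\end{lemma}

\begin{proof}
Let $T':=2L/\rho$. Choose $\chi\in C^1_c(0,T')$ with $0\le\chi\le1$, $|\chi'|\le c\rho^2$, and $\chi=1$ on $[\rho^{-2},L/\rho]$. By Lemma~\ref{obs}, there is a unique $v_0\in W_\rho$ such that
\[
\int_0^{T'}\!\chi(t)\iG\dn e^{-tA}v_0\;\dn e^{-tA}v\,dt=(\xi_0,e^{-T'A}v)_\cH\quad\hbox{for every }v\in W_\rho,
\]
and $\nH{v_0}\le e^{c\rho}\nH{\xi_0}$. We set $g(t):=\chi(T'-t)\,\dn e^{-(T'-t)A}v_0$ for $t<T'$, and $g(t):=0$ afterwards. The bound on $|g|_1$ follows from \eqref{bern} and determines $K$.

By \eqref{dual}, $\xi(T')$ is orthogonal to $W_\rho$. Thus $(1-\Pi)\xi(T')$ involves only eigenvalues of $A_1$ larger than $\rho^2$, and its norm is at most $ce^{K\rho/2}\nX{\xi_0}$ by \eqref{linest}. We take $L_1:=2L+3K$ and $\rho\ge L_1$. During $[T',T_\rho]$ this norm is multiplied by at most $e^{\omega-3K\rho}$, which proves the second bound.
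\end{proof}

\section{Local controllability}\label{LOC}

We shall use the controls designed for $z$ near other steady states $\hat z$ as well.

\begin{lemma}\label{nonlin}
Let $T\le1$, $\hat z\in\cS_m$, $\xi_0\in X$ and $g\in C^1([0,T];H^2(\Gamma))$. Put $\gamma:=\|\hat z-z\|_{H^3(\Omega)}$ and $N:=\nX{\xi_0}+|g|_1$. If $\gamma+N$ is below a threshold independent of $T$, there is a trajectory $y=\hat z+Eg+\xi$ with $\xi\in\cZ$ and $\xi(0)=\xi_0$. The function $\xi$ depends continuously on $(\xi_0,g)$, and
\[
\|\xi\|_\cZ\le cN,\qquad\|\xi-\xi^{lin}\|_\cZ\le c(\gamma+N)N,
\]
where $\xi^{lin}$ solves \eqref{lin}.
\end{lemma}

\begin{proof}
Equation \eqref{red} for $y$ is \eqref{lin} with the term $-JR(Eg+\xi)$ added on the right, where $R(v):=f'(\hat z+v)-f'(\hat z)-\lambda v$. We have $R(0)=0$ and
\[
R(v_1)-R(v_2)=(v_1-v_2)\int_0^1\bigl(f''(\hat z+sv_1+(1-s)v_2)-f''(z)\bigr)\,ds .
\]
So, on a ball of small radius $r$ in the Banach algebra $V\cap L^\infty(\Omega)$, the map $R$ has Lipschitz constant at most $c(\gamma+r)$. All assertions follow from \eqref{linest} and the contraction principle in a ball of $\cZ$ of radius $cN$.
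\end{proof}

This provides two basic moves.

\step{Change of base} Let $v\in H^3(\Omega)$ with $v^\Omega=0$, and fix $T\le1$. We apply Lemma~\ref{nonlin} with $g(t)=(1-t/T)v|_\Gamma$ and the initial value $\xi_0+v-E(v|_\Gamma)\in X$. If $\gamma$, $v$ and $\xi_0$ are small, then $\hat z+v+\xi_0\leadsto\hat z+\xi_1$ in time $T$, where $\xi_1$ depends continuously on $\xi_0$ and
\begin{equation}\label{base}
\nX{\xi_1-e^{-TA}\xi_0}\le c_T\bigl(\gamma+\|v\|_{H^3(\Omega)}+\nX{\xi_0}^2\bigr).
\end{equation}

\step{Damping} Let $\rho$ be large, $r_\rho:=e^{-3K\rho}$, and $\gamma+\nX{\xi_0}\le2r_\rho$. We take $g$ from Lemma~\ref{lincontrol}. Then $N\le2e^{K\rho/2}\nX{\xi_0}$ and $(\gamma+N)N\le ce^{-2K\rho}\nX{\xi_0}$. Hence $\hat z+\xi_0\leadsto\hat z+S_\rho\xi_0$ in time $T_\rho$, where the map $S_\rho$ (which depends on $\hat z$) is continuous and
\begin{equation}\label{damp}
\nX{S_\rho\xi_0-e^{-T_\rho A}\Pi\xi_0}\le e^{-K\rho}\nX{\xi_0},\qquad |g|_1+\|\xi\|_\cZ\le e^{-2K\rho}.
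\end{equation}

\medskip
We shall iterate the second move with $\hat z=z$ and $\rho_j:=(5/4)^{j-1}\rho_1$. Writing $r_j:=r_{\rho_j}$, we have $r_{j+1}=e^{-3K\rho_j/4}r_j$. So, if $\rho_1$ is large,
\begin{equation}\label{radii}
2e^{-K\rho_j}r_j\le r_{j+1}\le(1-2e^{-K\rho_j})\,r_j\quad\hbox{for all }j\ge1 .
\end{equation}
Both the durations $T_{\rho_j}$ and the norms in the second part of \eqref{damp} are summable. Therefore infinitely many moves concatenate to a trajectory:
\begin{equation}\label{concat}
\hbox{if $\xi_{j+1}=S_{\rho_j}\xi_j$ and $\nX{\xi_j}\le2r_j$ for all $j$, then $z+\xi_1\leadsto z$ in time $5L_1/\rho_1$.}
\end{equation}

\begin{proposition}\label{zero}
If $z$ is observable and $T>0$, then $z+\xi_0\leadsto z$ in time $T$ for all sufficiently small $\xi_0\in X$.
\end{proposition}

\begin{proof}
Here $\Pi=0$. Take $\rho_1$ large with $5L_1/\rho_1\le T$, and let $\xi_1:=\xi_0$ have norm at most $r_1$. By \eqref{damp} and \eqref{radii}, $\nX{\xi_j}\le r_j$ for all $j$. We apply \eqref{concat} and then rest at $z$.
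\end{proof}

Theorem~\ref{local}(ii) follows if we first make a change of base with $\hat z=z$, $v=y_0-z$ and $\xi_0=0$. The next two results allow $z$ to have hidden modes.

\begin{proposition}\label{stable}
Assume that all hidden eigenvalues of $z$, if any, are positive. There is $\delta>0$ such that the following holds. If $\tilde z,\hat z\in\cS_m$ lie within distance $\delta$ of $z$, $\hat z$ is observable, and $\nX{\xi_0}\le\delta$, then $\tilde z+\xi_0\leadsto\hat z$ in a time independent of $\xi_0$.
\end{proposition}

\begin{proof}
For some $\nu>0$, the operator $e^{-T_\rho A}\Pi$ has norm at most $e^{-\nu L_1/\rho}$ in $X$. Fix $\rho$ so large that $e^{-\nu L_1/\rho}+e^{-K\rho}<1$. If $\delta$ is small, a change of base with $v=\tilde z-\hat z$ leads to $\hat z+\xi_1$ with $\gamma+\nX{\xi_1}\le2r_\rho$. By \eqref{damp}, the iterates of $\xi_1$ under $S_\rho$ tend to zero at a fixed geometric rate. After a bounded number of them, Proposition~\ref{zero} applies at $\hat z$.
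\end{proof}

\begin{proposition}\label{unstable}
Assume that all hidden eigenvalues of $z$, if any, are negative. There is $\delta>0$ such that $\tilde z\leadsto z$ and $\tilde z\leadsto\hat z$ for all observable $\tilde z,\hat z\in\cS_m$ within distance $\delta$ of $z$.
\end{proposition}

\begin{proof}
By Proposition~\ref{stable}, we may assume that $U\ne\{0\}$. There is $\nu>0$ such that $\nX{e^{-tA}q}\ge e^{\nu t}\nX q$ for $q\in U$ and $t\ge0$. The idea is to create near $\tilde z$ a tiny family of states that spreads in all hidden directions. The instability enlarges it to a size independent of $\tilde z$, and then one of its members can be driven to the target. In this proof we also allow $\hat z=z$.

For $z^\circ\in\cS_m$ and $r>0$, we say that $\cP(z^\circ,r)$ holds if there are a bounded open set $D\subset U$ and a continuous map $\Xi:\overline D\to X$ such that $\tilde z\leadsto z^\circ+\Xi(q)$ for all $q\in\overline D$ and
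\[
\nX\Xi\le2r\ \hbox{ on }\overline D,\qquad\nX{\Pi\Xi}\ge r\ \hbox{ on }\partial D,\qquad\deg(\Pi\Xi,D,0)\ne0 .
\]
Here $\deg$ is the Brouwer degree in $U$.

\step{Propagation} Assume $\cP(z^\circ,r)$. Let $S$ be a continuous map on the ball $\nX\xi\le2r$ such that $z^\circ+\xi\leadsto z^\bullet+S\xi$. Suppose that, for some $t,\eta,r'>0$,
\begin{equation}\label{prop}
\nX{S\xi-e^{-tA}\Pi\xi}\le\eta r\ \hbox{ on this ball},\qquad \eta r\le r'\le(e^{\nu t}-\eta)r .
\end{equation}
We claim that $\cP(z^\bullet,r')$ holds with $\Xi':=S\circ\Xi$ and $D':=\{q\in D:\nX{\Pi\Xi'(q)}<r'\}$. Indeed, on $\partial D$, all convex combinations of $\Pi\Xi'$ and $e^{-tA}\Pi\Xi$ have norm at least $r'$. Since $e^{-tA}|_U$ has positive determinant, homotopy invariance and excision give $\deg(\Pi\Xi',D',0)=\deg(\Pi\Xi,D,0)$. Moreover, $\nX{\Pi\Xi'}=r'$ on $\partial D'$, and $\nX{\Xi'}\le r'+\eta r\le2r'$ on $\overline{D'}$.

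\step{First step} We show that $\cP(\tilde z,r)$ holds for all $r$ below a threshold that depends on $\tilde z$. We use Lemma~\ref{lincontrol} at the observable state $\tilde z$, with its own operator $\tilde A$ and its own constants. Let $g_q$ be the boundary function assigned to $q\in U$. By linearity, the linearized solution with data $(0,-g_q)$ has the final value $e^{-T_\rho\tilde A}q+O(e^{-2K\rho}\nX q)$. As $\rho\to\infty$, this tends to $q$ uniformly on the unit ball of the finite-dimensional space $U$. We fix a large $\rho$ and apply Lemma~\ref{nonlin} at $\tilde z$. For small $q\in U$ we obtain $\tilde z\leadsto\tilde z+\Xi(q)$, with $\Xi$ continuous and $\nX{\Xi(q)-q}\le\nX q/4$. The ball $D$ of radius $3r/2$ has the required properties.

\step{Second step} We return to the moves designed for $z$. Let $\rho$ be so large that $\eta:=2e^{-K\rho}\le1/2$ and $\vartheta:=e^{\nu T_\rho}-\eta>1$, and let $\delta\le r_\rho$. By \eqref{damp}, the map $S_\rho$ satisfies \eqref{prop} with $r'=\vartheta r$, and also with $r'=r/2$, whenever $2r\le r_\rho$. Iterating the first choice, we see that $\cP(\tilde z,r)$ holds for all $r\le r_\rho/2$. This range no longer depends on $\tilde z$.

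\step{Third step} Let $S$ be the change of base from $\tilde z$ to $\hat z$ in time $1$, followed by $S_\rho$. It is defined for $\nX\xi\le2r$ if $r$ and $\delta$ are small compared with $r_\rho$. By \eqref{base} and \eqref{damp},
\[
\nX{S\xi-e^{-(1+T_\rho)A}\Pi\xi}\le c\,(e^{-K\rho}r+r^2+\delta),
\]
with $c$ independent of $\rho$. We fix $\rho$ large, then $r=r_1=r_{\rho_1}$ with $\rho_1$ large, and finally $\delta$ small, so that the right-hand side is at most $\min\{1,e^\nu-1\}\,r_1$. Then \eqref{prop} holds with $r'=r=r_1$, and we obtain $\cP(\hat z,r_1)$.

\step{Conclusion} If $\hat z$ is observable, we iterate the choice $r'=r/2$ of the second step. This leads from $\tilde z$ arbitrarily close to $\hat z$, and Proposition~\ref{zero} applies. If $\hat z=z$, we use the maps $S_{\rho_j}$, which satisfy \eqref{prop} with $r=r_j$ and $r'=r_{j+1}$ by \eqref{damp} and \eqref{radii}. We get $\cP(z,r_j)$ for all $j$, with nonempty sets $D_{j+1}\subset D_j$ and maps $\Xi_{j+1}=S_{\rho_j}\circ\Xi_j$. The compact sets $\overline{D_j}$ have a common point $q$. By \eqref{concat}, $\tilde z\leadsto z+\Xi_1(q)\leadsto z$.
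\end{proof}

\section{The hidden modes}\label{HID}

We begin with the proof of Theorem~\ref{local}(i). It uses the Schauder theory for the polyharmonic Dirichlet problem (see \cite{ADN} and \cite[Ch.~2]{GGS}): given $F\in C^{0,\alpha}(\Ob)$ and $g_j\in C^{8-j,\alpha}(\Gamma)$, $0\le j\le3$, the problem $\Delta^4v=F$, $\dn^jv=g_j$, has a solution in $C^{8,\alpha}(\Ob)$. This is the only weak solution in $H^4(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{local}{\rm(i)}]
Let the steady state $z$ have a hidden mode $q$. We show that $z|_\Gamma$ is not rough. Let $p$ be the sum of $\sigma\cN q$ and the constant in \eqref{hidden}. Then, for some $\mu\in\R$,
\begin{equation}\label{sys}
\Delta z=f'(z)-\mu,\qquad\Delta q=(f''(z)-\sigma\tau)q-p,\qquad\Delta p=-\sigma q,
\end{equation}
and $q=\dn q=\dn p=0$ on $\Gamma$. Second-order Schauder theory gives $q\in C^{5,\alpha}(\Ob)$ and $p\in C^{7,\alpha}(\Ob)$, and all three functions are smooth inside $\Omega$. The set $\Gamma_0:=\{x\in\Gamma:p(x)\ne0\}$ is open in $\Gamma$. It is nonempty, for otherwise \eqref{ucp} would give $(q,p)=0$.

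System \eqref{sys} has the form $\Delta\mathbf u=\Phi(\mathbf u)$, with $\mathbf u=(z,q,p)$ and $\Phi$ smooth. Suppose that $v$ is a smooth function of the derivatives of $\mathbf u$ of order at most $j$. In $\Delta v$, derivatives of order $j+2$ occur only in the combinations $D^j\Delta\mathbf u=D^j\Phi(\mathbf u)$. Hence $\Delta v$ is a smooth function of the derivatives of order at most $j+1$. Starting from $v=\Delta q$ and $j=0$, we find that $\Delta^4q$ involves only derivatives of $\mathbf u$ up to the third order. Thus
\[
\Delta^4q\in C^{0,\alpha}(\Ob).
\]
On $\Gamma$ we have $q=\dn q=0$, $\Delta q=-p$ and $\dn\Delta q=0$. Writing the Laplacian in normal coordinates, we deduce that $\dn^2q=-p$ and that $\dn^3q$ is the product of $p$ and a smooth function. So the four Dirichlet data of $q$ are as regular as required, and $q\in C^{8,\alpha}(\Ob)$.

On the other hand, applying $\Delta$ to the second equation in \eqref{sys} and using $q=|\nabla q|=0$ on $\Gamma$, we get
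\[
\Delta^2q=-(f''(z)-\sigma\tau)\,p\quad\hbox{on }\Gamma .
\]
It follows that $f''(z)|_\Gamma$ is of class $C^4$ on $\Gamma_0$. If $f'''(z)\ne0$ at some point of $\Gamma_0$, then $z|_\Gamma$ is $C^4$ near that point. Otherwise $z$ is locally constant on $\Gamma_0$, by \eqref{h4}. In both cases $z|_\Gamma$ is not rough.
\end{proof}

\begin{lemma}\label{perturb}
Let $\theta\mapsto z_\theta\in C^{4,\alpha}(\Ob)$ be a continuous family of steady states, indexed by a compact metric space. For small $\eps>0$ there are continuous families $\theta\mapsto z^\eps_\theta\in C^{3,\alpha}(\Ob)$ of observable steady states, which converge to $z_\theta$ uniformly in $\theta$ as $\eps\to0$. If no $z_\theta$ has the hidden eigenvalue $0$, we can also achieve $(z_\theta^\eps)^\Omega=z_\theta^\Omega$.
\end{lemma}

\begin{proof}
Let $Y:=C^{4,\alpha}(\Ob)$ for the first assertion. For the second, let $Y$ be the subspace of functions with zero mean value. Fix a harmonic $h\in C^{3,\alpha}(\Ob)$ with rough trace and $h^\Omega=0$. We look for $z^\eps_\theta=z_\theta+\eps h+v$ with $v\in Y$. Such a function has a rough trace, so by Theorem~\ref{local}(i) it suffices to solve
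\[
F_\theta(\eps,v):=-\Delta(z_\theta+v)+f'(z_\theta+\eps h+v)=0\quad\hbox{in the quotient space }C^{2,\alpha}(\Ob)/\R .
\]
We have $F_\theta(0,0)=0$, and the derivative with respect to $v$ at this point is $L_\theta=-\Delta+f''(z_\theta)$.

We claim that $L_\theta$ is onto. Let $A$ be the operator associated with $z_\theta$. By the Fredholm alternative and Schauder theory, $L_\theta(Y\cap V_0)$ consists of the classes that are orthogonal in $H$ to $\ker A$. So, if the claim were false, some nonzero $q\in\ker A$ would be orthogonal to $L_\theta Y$. With the constant $k:=-\Delta q+f''(z_\theta)q$, this means that
\[
k\iO v+\iG v\,\dn q=0\quad\hbox{for every }v\in Y .
\]
Functions with zero mean value have arbitrary traces, so $\dn q=0$. In the second case this is excluded by assumption. In the first case, $v=1$ gives $k=0$, and then $q=0$ by \eqref{ucp}. The claim is proved.

Thus $L_\theta$ is a surjective Fredholm operator on a finite-dimensional extension of $Y\cap V_0$, and it has a bounded right inverse. Right inverses can be chosen continuously for nearby values of $\theta$, and they form a convex set. A partition of unity therefore yields a continuous family $R_\theta$ of right inverses. For small $\eps$, the map $\psi\mapsto\psi-F_\theta(\eps,R_\theta\psi)$ is a contraction of a ball of radius $O(\eps)$, uniformly in $\theta$. Its fixed point gives $v=R_\theta\psi$.
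\end{proof}

\begin{lemma}\label{constant}
All hidden eigenvalues of the constant state $m$ are negative.
\end{lemma}

\begin{proof}
Let $q$ be a hidden mode and $\lambda=f''(m)$. With $B$ as in the proof of Lemma~\ref{hautus}, we have $(B+\lambda-\sigma\tau-\sigma B^{-1})q=0$. Every eigenvalue $k>0$ of $B$ that occurs in the expansion of $q$ therefore solves
\[
k^2+(\lambda-\sigma\tau)k-\sigma=0 .
\]
By \eqref{ucp}, $q$ is not itself an eigenfunction of $B$. So there are two distinct positive roots $k_1,k_2$, and $\sigma=-k_1k_2<0$.
\end{proof}

\begin{remark}\label{ball}
Such modes do occur. In a ball, take two radial Neumann eigenfunctions that equal $1$ on $\Gamma$ and have distinct positive eigenvalues $k_1,k_2$. Their difference is a hidden mode of $m$ if $f''(m)=-k_1-k_2-\tau k_1k_2$. Whenever $f''(m)<0$, this holds for a suitable radius. By \eqref{dual}, the corresponding component of the linearized solution then grows exponentially, whatever the control. So Theorem~\ref{main} cannot be obtained by linearization at the target.
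\end{remark}

\section{A globally attracting state}\label{ATT}

Let $\ell$ be an affine function that supports the convex envelope of $f$ at $m$. By \eqref{h2}, the set $\{f=\ell\}$ is a compact subset of $I$ whose convex hull contains $m$. Replacing $f$ by $f-\ell$ affects neither the trajectories nor the form of our assumptions. Hence, from now on, we suppose that $f\ge0$ and that one of the following cases occurs.
\begin{itemize}
\item[(a)] $f(m)=0$. We then set $z_*:=m$.
\item[(b)] There are $a<m<b$ in $I$ with $f(a)=f(b)=0$ and $f>0$ on $(a,b)$. The solution to $\Theta'=\sqrt{2f(\Theta)}$, $\Theta(0)=m$, is a diffeomorphism of $\R$ onto $(a,b)$, and $\Theta''=f'(\Theta)$. We then take the flat interface $z_*(x):=\Theta(x_1+s_*)$, where $s_*$ is the unique number for which $z_*^\Omega=m$.
\end{itemize}
In both cases $z_*\in\cS_m$, and the associated operator $A$ is positive. In case (a) this holds since $f''(m)\ge0$. In case (b), the function $\psi:=\partial_1z_*>0$ solves $\Delta\psi=f''(z_*)\psi$, so that $\iO(|\nabla v|^2+f''(z_*)v^2)=\iO\psi^2|\nabla(v/\psi)|^2$ for $v\in V_0$.

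The next lemma adapts to the mass constraint the classical comparison with a foliation by monotone solutions (cf.\ \cite{AAC}).

\begin{lemma}\label{unique}
Let $y\in H^2(\Omega)$ satisfy $y-z_*\in V_0$ and $-\Delta y+f'(y)=\mu$ for some $\mu\in\R$. Then $y=z_*$.
\end{lemma}

\begin{proof}
Choose $r\in I$ with $r\ge\max z_*$ and $f'>\mu$ on $(r,r_+)$. Testing by $(y-r)^+$ gives $y\le r$, and a lower bound follows likewise. Hence $y$ is smooth on $\Ob$.

Assume that $\mu\ge0$; the other case is symmetric. For $\eps>0$, set $\Phi_\eps(r):=\int_m^r(2f+\eps)^{-1/2}$ and $\psi:=\Phi_\eps(y)$. With $e_1=\nabla x_1$, the equation becomes
\[
-\sqrt{2f(y)+\eps}\;\Delta(\psi-x_1)-f'(y)(\nabla\psi+e_1)\cdot\nabla(\psi-x_1)=\mu\ge0 .
\]
By the minimum principle, $\Phi_\eps(y)-x_1\ge\min_\Gamma(\Phi_\eps(z_*)-x_1)$ in $\Omega$. Now let $\eps\to0$. In case (a) the right-hand side is fixed, while $\Phi_\eps(r)\to-\infty$ for $r<m$. In case (b) the right-hand side tends to $s_*$, while $\Phi_\eps\to\Theta^{-1}$ on $(a,b)$ and $\Phi_\eps(r)\to-\infty$ for $r\le a$. In both cases $y\ge z_*$. Since the mean values agree, $y=z_*$.
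\end{proof}

Let $\beta_n:=\max\{-n,\min\{f',n\}\}$, extended by $\pm n$ to a Lipschitz function on $\R$, and let $\beta_\infty:=f'$. For every compact interval $I_0\subset I$, \eqref{h2} provides $\delta_0,C_1>0$ such that
\begin{equation}\label{sign}
\beta_n(r)(r-s)\ge\delta_0|\beta_n(r)|-C_1\quad\hbox{for all $s\in I_0$, $n\le\infty$, and $r$ in the domain of $\beta_n$.}
\end{equation}

\begin{lemma}\label{elliptic}
Let $G\in H^2(\Omega)$ take values in $I_0$, and let $n_0:=1+\max_{I_0}|f'|\le n\le\infty$. Assume that $h\in\cH$, $y\in G+V_0$, $\beta_n(y)\in H$, and
\begin{equation}\label{weak}
(h,\phi)_\cH+\iO\nabla y\cdot\nabla\phi+\iO\beta_n(y)\phi=0\quad\hbox{for every }\phi\in V_0 .
\end{equation}
Then $\cM h-\Delta y+\beta_n(y)$ is a constant $\mu$, and
\begin{align}
\|\nabla y\|^2+\|\beta_n(y)\|_{L^1(\Omega)}&\le c\,(1+\nH h)(1+\|\nabla y\|),\label{e1}\\
|\mu|+\|\beta_n(y)\|+\|y\|_{H^2(\Omega)}&\le c\,(1+\nH h)(1+\|\nabla y\|),\label{e2}
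\end{align}
where $c$ depends on $I_0$ and on a bound for $\|G\|_{H^2(\Omega)}$, but not on $n$.
\end{lemma}

\begin{proof}
The first assertion is clear. Taking $\phi=y-G$ and using \eqref{sign}, we obtain \eqref{e1}. We estimate $\mu$ by testing the equation by a fixed function in $C_c^\infty(\Omega)$ with integral one. Next, for finite $j\in[n_0,n]$, we test it by $\psi:=(\beta_j-\beta_{n_0})(y)\in H^1_0(\Omega)$. Since $\nabla y\cdot\nabla\psi\ge-\kappa|\nabla y|^2$ and $\beta_n(y)\psi\ge\psi^2$, we get $\|\psi\|^2\le\kappa\|\nabla y\|^2+\|\mu-\cM h\|\,\|\psi\|$. Letting $j\to n$ bounds $\|\beta_n(y)\|$, and elliptic regularity completes the proof.
\end{proof}

\begin{proposition}\label{attract}
Every observable $\hat z\in\cS_m$ that is close enough to $z_*$ is attainable.
\end{proposition}

\begin{proof}
Since $A>0$, Proposition~\ref{stable} applies at $z_*$ and provides some $\delta>0$. It suffices to find $T$ such that every admissible $y_0$ can be led, in time at most $T$, to a state $z_*+\xi_0$ with $\nX{\xi_0}\le\delta$.

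\step{Construction of a trajectory} Let $T>3$ and $G(t):=z_*+(1-t)^+(y_0-z_*)$. This function has mean value $m$ and takes values in a compact interval $I_0\subset I$. In this step the constants may depend on $y_0$ and $T$. For finite $n\ge n_0$, we solve \eqref{weak} with $h=\dt y$, $y=G+\xi$ and $\xi(0)=0$ by the Galerkin method in $V_0$. Estimate \eqref{e1} holds for the discrete solutions, because it only uses the test function $\xi$. Let $f_n$ be the primitive of $\beta_n$ with $f_n(m)=f(m)$. It equals $f$ on $I_0$ and is bounded from below uniformly in $n$. Testing by $\dt\xi$ and using \eqref{e1}, we obtain
\begin{align*}
\nH{\dt y}^2+\frac d{dt}\iO\bigl(\tfrac12|\nabla y|^2+f_n(y)\bigr)
&=(\dt y,\dt G)_\cH+\iO\bigl(\nabla y\cdot\nabla\dt G+\beta_n(y)\dt G\bigr)\\
&\le c\,(1+\nH{\dt y})(1+\|\nabla y\|).
\end{align*}
By the Gronwall lemma, $\xi$ is bounded in $H^1(0,T;\cH)\cap L^\infty(0,T;V_0)$, uniformly in $n$ and in the discretization. Compactness yields a solution $y_n$ for each $n$. By \eqref{e2}, $y_n$ is bounded in $L^2(0,T;H^2(\Omega))$ and $\beta_n(y_n)$ in $L^2(Q)$. A subsequence converges weakly in the above spaces, and almost everywhere, to some $y$. By Fatou's lemma and \eqref{h2}, $y\in I$ almost everywhere, and so $\beta_n(y_n)\to f'(y)$ weakly in $L^2(Q)$. Thus $y$ is a trajectory with $y(0)=y_0$ and with the same trace as $G$.

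\step{Estimates independent of $y_0$ and $T$} For $t\ge1$ we have $\xi=y-z_*$. By \eqref{h2} and \eqref{h3},
\[
|r-s|^{p_0}+f(r)\le c\,f'(r)(r-s)+c\quad\hbox{for $r\in I$ and $s\in z_*(\Ob)$.}
\]
With $\cF(y):=\iO(\frac12|\nabla y|^2+f(y))\ge0$, testing \eqref{red} by $\xi$ therefore gives
\[
\frac d{dt}\nH\xi^2+\frac1c\bigl(\nH\xi^{p_0}+\cF(y)\bigr)\le c\quad\hbox{for }t>1 .
\]
Since $p_0>2$, we infer that $\nH{\xi(2)}\le c$, and then $\int_2^3\cF(y)\le c$.

Extend $f$ by its limits to the finite endpoints of $I$, and by $+\infty$ beyond them. By \eqref{interp}, the functional $\xi\mapsto\cF(z_*+\xi)+\frac12\kappa^2\nH\xi^2$, set equal to $+\infty$ outside $V_0$, is convex and lower semicontinuous on $\cH$. By \eqref{red}, its subdifferential at $\xi(t)$ contains $\kappa^2\xi(t)-\dt\xi(t)$. The chain rule \cite[Lemme~3.3]{Bre} shows that $\cF(y)$ is absolutely continuous on $[1,T]$, with derivative $-\nH{\dt y}^2$. Hence $\int_3^T\nH{\dt y}^2\le c$. So there is a time $t_*\in(3,T)$ at which \eqref{weak} holds with $n=\infty$, $G=z_*$ and $\nH h^2\le c/(T-3)$.

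\step{Conclusion} It remains to check that $y_j-z_*\to0$ in $X$ whenever $(y_j,h_j)$ satisfy the assumptions of Lemma~\ref{elliptic} with $n=\infty$, $G=z_*$ and $h_j\to0$ in $\cH$. By \eqref{e1} and \eqref{e2}, $y_j$, $f'(y_j)$ and $\mu_j$ are bounded in $H^2(\Omega)$, $H$ and $\R$. Passing to the limit as above and using Lemma~\ref{unique}, we see that $\xi_j:=y_j-z_*\to0$ weakly in $H^2(\Omega)$, hence strongly in $V\cap C^0(\Ob)$. Therefore
\[
A\xi_j=-h_j-J\bigl(f'(y_j)-f'(z_*)-f''(z_*)\xi_j\bigr)\to0\quad\hbox{in }\cH,
\]
and $\xi_j\to0$ in $D(A)\subset X$. Thus $\nX{y(t_*)-z_*}\le\delta$ if $T$ exceeds a number that does not depend on $y_0$.
\end{proof}

\section{Global controllability}\label{GLOB}

By Proposition~\ref{stable}, any two observable states in $\cS_m$ near a given observable state can be steered to each other. Consequently,
\begin{equation}\label{conn}
\hbox{in a connected set of observable states in $\cS_m$, either all or none are attainable.}
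\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (a), the state $m=z_*$ is observable by Lemma~\ref{constant}, because $A>0$. So it is attainable by Proposition~\ref{attract}.

In case (b), we join the constants to the flat interfaces. For $(r,\theta)\in[a,b]\times[0,2]$, let $Z$ solve
\[
Z''=f'(Z)-(1-\theta)^+f'(r),\qquad Z(0)=r,\qquad Z'(0)=(\theta-1)^+\sqrt{2f(r)} .
\]
We claim that $Z$ is global and takes values in $[a,b]$. It is constant if $r\in\{a,b\}$, or if $\theta\le1$ and $\theta f'(r)=0$. In the remaining cases with $\theta\le1$, we have
\[
\tfrac12|Z'|^2=f(Z)-f(r)-(1-\theta)f'(r)(Z-r).
\]
If $f'(r)>0$, the right-hand side is negative for $Z$ slightly smaller than $r$ and for $Z=b$, so $r\le Z<b$. If $f'(r)<0$, we get $a<Z\le r$ in the same way. For $1<\theta<2$, we have $\frac12|Z'|^2=f(Z)-\theta(2-\theta)f(r)$, which is negative for $Z\in\{a,b\}$. For $\theta=2$, $Z$ is a translate of $\Theta$. This proves the claim.

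So $z_{r,\theta}(x):=Z(x_1)$ is a continuous family of steady states in $C^{4,\alpha}(\Ob)$. It equals $a$ for $r=a$ and $b$ for $r=b$. On each of the edges $\theta=0$ and $\theta=2$, exactly one member has mean value $m$, namely $m$ and $z_*$, respectively.

Let $z^\eps_{r,\theta}$ be the observable family given by Lemma~\ref{perturb}. For small $\eps$, its mean value is less than $m$ for $r=a$ and larger than $m$ for $r=b$. We apply the continuation principle to
\[
\mathcal T(\theta,r):=\bar r+m-(z^\eps_{\bar r,\theta})^\Omega,
\]
where $\bar r$ is the projection of $r\in\R$ onto $[a,b]$. The fixed points lie in $(a,b)$ and correspond to states with mean value $m$. We obtain a connected set $\mathcal C_\eps\subset\cS_m$ of observable states that contains some $z^\eps_{r,0}$ and some $z^\eps_{r',2}$. As $\eps\to0$, these two states converge to $m$ and to $z_*$, respectively.

Fix $\eps$ small. Then $z^\eps_{r',2}$ is attainable by Proposition~\ref{attract}, and so is $z^\eps_{r,0}$ by \eqref{conn}. Finally, $z^\eps_{r,0}\leadsto m$ by Lemma~\ref{constant} and Proposition~\ref{unstable}.
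\end{proof}

\begin{proof}[Proof of Theorem~\ref{targets}]
(i) Choose $G\in C^{3,\alpha}(\Ob)$ with trace $g$, mean value $m$ and values in $I$. Put $G_s:=(1-s)z_*+sG$ for $s\in[0,1]$, and consider \eqref{weak} with $h=0$ and $y=G_s+\xi$. By Lemma~\ref{elliptic}, $\mu$ is bounded independently of $s$ and $n$. As at the beginning of the proof of Lemma~\ref{unique}, it follows that all solutions take values in a fixed compact subset of $I$ when $n$ is large. We can thus fix a finite $n$ for which all solutions belong to $\cS_m$. They are bounded in $C^{3,\alpha}(\Ob)$, so the topologies of $V$ and $H^3(\Omega)$ agree on the solution set. For $s>0$ they are observable, since their traces are rough. As $s\to0$ they converge to $z_*$, by Lemma~\ref{unique}.

These solutions are the fixed points of the map $\mathcal T:[0,1]\times V_0\to V_0$ defined by
\[
\iO\nabla\bigl(G_s+\mathcal T(s,\xi)\bigr)\cdot\nabla\phi=-\iO\beta_n(G_s+\xi)\,\phi\quad\hbox{for every }\phi\in V_0 .
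\]
This map is continuous and has relatively compact range. The continuation principle on $[\eps,1]$ gives a connected set of observable states that contains a state with trace $g$ and, for small $\eps$, a state close to $z_*$. We conclude by Proposition~\ref{attract} and \eqref{conn}.

(ii) Lemma~\ref{perturb} provides paths $z_s^\eps$ of observable states in $\cS_m$. The proof of Theorem~\ref{main} produced attainable observable states arbitrarily close to $m$. By Lemma~\ref{constant} and Proposition~\ref{unstable}, $z_0^\eps$ is therefore attainable for small $\eps$, and so is $z_1^\eps$ by \eqref{conn}. If $z_1$ has no positive hidden eigenvalue, Proposition~\ref{unstable} gives $z_1^\eps\leadsto z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wait}]
Since $\tau>0$, the norms of $\cH$ and $H$ are equivalent. For small $\delta>0$, choose $\zeta\in C^\infty(\Ob)$ with $0<\zeta\le1$ in $\Omega$, $\zeta=0$ on $\Gamma$, and $|\{\zeta<1\}|\le\delta^2$. For $v\in\cH$, let $\mathcal Rv$ be the minimizer over $\phi\in\cH$ of
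\[
\nH{v-\phi}^2+\tau\iO(\zeta^{-2}-1)\phi^2 .
\]
The operator $\mathcal R$ is linear, bounded and symmetric in $\cH$, and $\nH{\mathcal Rv}^2\le(\mathcal Rv,v)_\cH$.

Let $y$ be any solution, and put $v:=y(t)-y_0$ and $\phi:=\mathcal Rv$. Then $|v|\le r_+-r_-$. Comparison with the element of $\cH$ that equals $v$ minus a constant on $\{\zeta=1\}$ and vanishes elsewhere gives $\|v-\phi\|\le c\delta$. The Euler equation reads
\[
\phi=\zeta^2(v+\psi),\qquad\psi:=\tau^{-1}\cN(v-\phi)+k,
\]
with a constant $k$. On $\{\zeta=1\}$ we have $\psi=\phi-v$. Hence $|k|\le c\delta$ and $\|\psi\|_{H^2(\Omega)}\le c\delta$.

If $\delta$ is small, $y_0-\psi$ thus takes values in a compact interval $I_0\subset I$ that depends only on $y_0$. As $\phi=\zeta^2(y-(y_0-\psi))\in V_0$, inequality \eqref{sign} gives $f'(y)\phi\ge-C_1$. Moreover,
\[
\nabla y\cdot\nabla\phi\ge-\tfrac14\,\bigl|2(v+\psi)\nabla\zeta+\zeta\nabla(\psi-y_0)\bigr|^2 .
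\]
Testing \eqref{red} by $\phi$, we obtain $\frac d{dt}(\mathcal Rv,v)_\cH=2(\dt y,\phi)_\cH\le C_2$, where $C_2$ depends on $\zeta$ and $y_0$ but not on the control. Therefore
\[
\|y(t)-y_0\|\le\|v-\phi\|+\|\phi\|\le c\,\delta+c\sqrt{C_2t},
\]
and it suffices to choose first $\delta$ and then $t_0$ small.
\end{proof}

\end{document}
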